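\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}

\title{Robust Estimation for Random Graphs by Double Centering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Acharya, Jain, Kamath, Suresh, and Zhang on estimating the parameter $p$ of an Erd\H{o}s--R\'enyi graph in which an adversary has rewired a fraction $\gamma<1/60$ of the nodes. The accuracy, success probability, and running time are those of the original theorem. We filter the doubly centered adjacency matrix, and then output a rescaling of twice the trimmed mean degree minus the mean degree. No preliminary estimate of $p$ is needed, and the error bound comes from one exact identity.
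\end{abstract}

\section{Introduction}

Robust estimation usually relies on the fact that a few corrupted data points leave the other points intact. Networks lack this property, since a single corrupted node can alter the degree of every other node. The difficulty is already present in the Erd\H{o}s--R\'enyi model $G(n,p)$, where each pair of nodes in $[n]=\{1,\dots,n\}$ is joined independently with probability $p$.

Acharya, Jain, Kamath, Suresh, and Zhang~\cite{AJKSZ} showed that the mean degree, the median degree, and their pruned versions are all far from optimal in this setting. Their main theorem provides an efficient estimator that is optimal up to logarithmic factors. This paper gives a simpler proof of that theorem.

\subsection{Problem Setup}

A \emph{$\gamma$-omniscient adversary} $\mathcal A$ sees both $p$ and a graph $G\sim G(n,p)$. It selects a set $B$ of at most $\gamma n$ \emph{corrupted} nodes, and adds or deletes any edges that have an endpoint in $B$. The estimator receives $\gamma$ and the resulting graph $\mathcal A(G)$, and may use fresh randomness.

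\subsection{Results}

\begin{theorem}[Main theorem of~\cite{AJKSZ}]\label{thm:main}
There are a universal constant $C$ and an estimator $\hat p$, computable in time $\tilde O(\gamma n^3+n^2)$, with the following property. For every $\gamma\in[0,1/60)$, every $p\in[0,1]$, and every $\gamma$-omniscient adversary, with probability at least $1-10n^{-2}$ we have $|\hat p-p|\le C\Delta$, where
\[
\Delta:=\frac{\sqrt{p(1-p)\log n}}{n}+\frac{\gamma\sqrt{p(1-p)\log(1/\gamma)}}{\sqrt n}+\frac{\gamma\log n}{n}.
\]
\end{theorem}

The middle term is read as $0$ when $\gamma=0$. The proof cites two standard facts, both about the uncorrupted graph: Bernstein's inequality, and the random matrix bound of Bandeira and van Handel that is also used in~\cite{AJKSZ}. Everything else is proved here, including the guarantee for the power method.

\subsection{Techniques}

As in~\cite{AJKSZ}, the algorithm first deletes nodes at random according to spectral scores, and then examines degrees. The simplification comes from changing the matrix in the first stage and the statistic in the second.

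\medskip
\noindent\textbf{Stage 1: Filtering without estimating $p$.}
The filter of~\cite{AJKSZ} subtracts the current edge density from the adjacency matrix. This density is itself corrupted and moves with each deletion, so its distance from the density of the uncorrupted nodes has to be controlled. We instead restrict the adjacency matrix to vectors whose entries sum to zero, which amounts to centering every row and every column. The all-ones matrix vanishes on these vectors, so there is no density to estimate. In addition, the norm of the restricted matrix cannot increase when a node is deleted, so we can simply keep the last set of nodes.

\medskip
\noindent\textbf{Stage 2: Cancelling the corrupted edges.}
An edge between a corrupted and an uncorrupted node is counted once in the sum of the degrees of the uncorrupted nodes, and twice in the sum of all degrees. It therefore cancels from twice the first sum minus the second. With averages in place of sums, the remaining error is exactly a quadratic form in the matrix from Stage~1, evaluated at a vector of squared length $O(\gamma n)$. We do not know the uncorrupted nodes, but the trimmed mean of the degrees lies between two averages over uncorrupted nodes, and this is enough. Note that we trim the \emph{list} of degrees and leave the graph as it is.

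\medskip
\noindent\textbf{What is no longer needed.}
The original proof occupies Section~4 and Appendices~C and~D of~\cite{AJKSZ} (arXiv numbering). Our first change removes its comparison of empirical densities and its selection among candidate sets. Our second change removes its coarse estimate of $p$ and all of its Section~4.4, which bounds the degree of each node that survives pruning and then estimates the pruned graph block by block. It also reduces the required concentration from rectangular submatrices of many sizes to induced subgraphs of one size. Finally, we run the algorithm only once, with no repetitions and no second run on the complement graph.

\subsection{Related Work}

Spectral filtering for robust estimation was developed by Diakonikolas, Kamath, Kane, Li, Moitra, and Stewart~\cite{DKKLMS}. We take from~\cite{AJKSZ} the rule of deleting a node according to squared eigenvector entries, and the plan of showing that it hits a corrupted node with constant probability. Ivkov and Schramm analyze a similar procedure by a martingale argument; see~\cite{IS}. Double centering is familiar from the analysis of variance, the bracketing property of the trimmed mean is classical, and the power method with a random start was analyzed by Kuczy\'nski and Wo\'zniakowski~\cite{KW}.

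The closest later works are those of Chen, Ding, Hua, and Steurer~\cite{CDHS} and Chen, Ding, Hua, and Tiegel~\cite{CDHT}. Like~\cite{AJKSZ}, they split the number of edges touching a small set into a degree term and a quadratic term, and our identity~\eqref{eq:identity} is a form of this expansion. They bound both terms within a sum-of-squares program, whereas our estimator cancels the degree term. For $p=\Omega(1/n)$, the result of~\cite{CDHT} allows every fixed $\gamma<1/2$ and improves the last term of $\Delta$ to $\gamma\log(1/\gamma)/n$. We do not claim these improvements. Their identifiability argument is short, but making it efficient requires sum-of-squares certificates and a program that searches for them. The stated running time is an unspecified polynomial.

A course report by Lee, Chemmala, and Chakravarthy~\cite{LCC} studies fast estimators against a restricted oblivious adversary. As we recall it, one of them adjusts the median degree using the mean degree, which is similar in spirit to Stage~2.

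\section{Notation and Preliminaries}

\paragraph{Notation.}
Let $k=\lfloor\gamma n\rfloor$, $\sigma=\sqrt{p(1-p)}$, and $F=[n]\setminus B$, so that $|B|\le k$ and $n\ge 60k$. Let $\tilde A$ and $A$ be the adjacency matrices of $G$ and $\mathcal A(G)$. They agree on $F\times F$. We write $\one_U$ for the indicator vector of $U\subseteq[n]$, and
\[
p_U=\frac{\one_U^\top A\one_U}{|U|(|U|-1)}
\]
for the edge density of $U$ in $\mathcal A(G)$. The symbol $\|\cdot\|$ denotes the Euclidean or spectral norm, and $v_B$ is the restriction of a vector $v$ to $B$. Logarithms are natural and implied constants are universal.

\paragraph{Double Centering.}
For nonempty $S\subseteq[n]$, let $V_S$ be the space of vectors that are supported on $S$ and sum to zero. The orthogonal projection $P_S$ onto $V_S$ erases the entries outside $S$ and subtracts from the others their mean. Define
\[
R_S=P_SAP_S,\qquad
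\rho(S)=\|R_S\|=\max\bigl\{|x^\top Ay| : x,y\in V_S,\ \|x\|,\|y\|\le1\bigr\}.
\]
If $S'\subseteq S$, then $V_{S'}\subseteq V_S$ and hence $\rho(S')\le\rho(S)$.

\paragraph{Concentration Inequalities.}
These are the two results that we cite.

\begin{fact}[Bernstein's inequality; see {\cite[Chapter~2]{BLM}}]\label{fact:bernstein}
If $X$ is a sum of at most $N$ independent Bernoulli$(p)$ variables and $L>0$, then
$\Pr\bigl[|X-\E X|>\sigma\sqrt{2NL}+L\bigr]\le 2e^{-L}$.
\end{fact}

\begin{fact}[{\cite[Corollary~3.12 and Remark~3.13]{BvH}}]\label{fact:norm}
Let $W$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, lie in $[-1,1]$, and have mean zero and variance at most $\sigma^2$. Then
$\Pr\bigl[\|W\|>5\sigma\sqrt n+t\bigr]\le ne^{-t^2/c}$ for all $t\ge0$, where $c$ is a universal constant.
\end{fact}

\section{The Estimator and Its Analysis}

Section~\ref{sec:reg} records the two properties of the uncorrupted nodes that we need. Sections~\ref{sec:filter} and~\ref{sec:trim} analyze the two stages on an arbitrary fixed graph, and Section~\ref{sec:together} combines them. We assume $k\ge1$, that is, $\gamma\ge1/n$. Otherwise no node is corrupted, and Appendix~\ref{app:zero} applies.

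\subsection{Regularity Conditions}\label{sec:reg}

\begin{lemma}\label{lem:reg}
With probability at least $1-5n^{-2}$, the following hold whatever the adversary does.
\begin{enumerate}
\item $\rho(F)=O(\sigma\sqrt n+\sqrt{\log n})$.
\item $|p_U-p|=O(\Delta)$ for every $U\subseteq F$ of size $n-22k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=\tilde A-\E\tilde A=\tilde A-p\one\one^\top+pI$. For $x,y\in V_F$ we have $x^\top Ay=x^\top Wy-p\,x^\top y$, so $\rho(F)\le\|W\|+1$. By Fact~\ref{fact:norm} with $t=\sqrt{3c\log n}$, the first item fails with probability at most $n^{-2}$.

Let $r=22k$. For $U$ as in the second item, $\binom{|U|}{2}(p_U-p)$ is the sum of $W_{ij}$ over all pairs $i<j$, minus the sum over the at most $rn$ pairs that meet $[n]\setminus U$. Apply Fact~\ref{fact:bernstein} to the first sum with $L_1=2\log n$. Apply it to the second sum with $L_2=3r\log(en/r)\ge3\log\binom nr$, for each of the $\binom nr$ sets of size $r$. Except with probability $2n^{-2}+2\binom nr^{-2}\le4n^{-2}$, every such $U$ satisfies
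\[
\binom{|U|}{2}|p_U-p|\le \sigma n\sqrt{L_1}+L_1+\sigma\sqrt{2rnL_2}+L_2 .
\]
The right side is $O(n^2\Delta)$, since $r\le22\gamma n$, $L_2=O(\gamma n\log(1/\gamma))$, and $\gamma\ge1/n$. As $|U|\ge n/2$, the second item follows.
\end{proof}

\subsection{A Doubly Centered Spectral Filter}\label{sec:filter}

\begin{theorem}\label{thm:filter}
Fix any graph and any set $B$ with $|B|\le k\le n/60$. With probability at least $1-(2/e)^k$, the set $S$ returned by Algorithm~\ref{alg:filter} satisfies $\rho(S)\le20\rho(F)$.
\end{theorem}

\begin{algorithm}[H]
\begin{algorithmic}
\Require adjacency matrix $A$, integer $k$
\State $S\gets[n]$, \ $\ell\gets\lceil100\log n\rceil$
\For{$20k$ rounds}
\State Draw $g$ uniformly from $\{-1,1\}^n$
\State Let $v$ and $w$ be $R_S^{\ell}g$ and $R_S^{\ell+1}g$, scaled to unit length
\State Delete one node from $S$, choosing $i$ with probability $(v_i^2+w_i^2)/2$
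\State (if $R_S^{\ell+1}g=0$, delete an arbitrary node instead)
\EndFor
\State \Return $S$
\end{algorithmic}
\caption{Spectral filter}\label{alg:filter}
\end{algorithm}

We first analyze a single round.

\begin{lemma}\label{lem:hit}
A round that begins with $\rho(S)>20\rho(F)$ deletes a node of $B$ with probability at least $1/10$.
\end{lemma}

\begin{proof}
Write $R=R_S$ and $\rho=\rho(S)$. Take a unit eigenvector $\phi$ of $R$ with eigenvalue $\pm\rho$, and a coordinate $i$ with $|\phi_i|\ge n^{-1/2}$. Flipping $g_i$ changes $\phi^\top g$ by $2|\phi_i|$, so $|\phi^\top g|\ge n^{-1/2}$ with probability at least $1/2$. Fix such a $g$. It suffices to show that $(\|v_B\|^2+\|w_B\|^2)/2\ge1/5$.

The numbers $a_j=\|R^jg\|$ satisfy $a_0=\sqrt n$ and $a_j\ge\rho^jn^{-1/2}>0$. Their successive ratios are nondecreasing, because $a_j^2=(R^{j-1}g)^\top(R^{j+1}g)\le a_{j-1}a_{j+1}$. Since $v,w\in V_S$,
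\[
w^\top Av=w^\top Rv=\frac{a_{\ell+1}}{a_\ell}\ge\Bigl(\frac{a_\ell}{a_0}\Bigr)^{1/\ell}\ge n^{-1/\ell}\rho\ge0.99\rho .
\]
Let $v'=P_{S\cap F}\,v$ and $w'=P_{S\cap F}\,w$. These vectors lie in $V_S\cap V_F$ and have length at most $1$, so
\[
w^\top Av={w'}^{\top}Av'+(w-w')^\top Av+{w'}^{\top}A(v-v')\le\rho(F)+\rho\bigl(\|w-w'\|+\|v-v'\|\bigr).
\]
As $\rho(F)<0.05\rho$, the two displays give $\|v-v'\|+\|w-w'\|\ge0.94$.

The vector $v-v'$ equals $v$ on $S\cap B$. On $S\cap F$ it equals the mean of $v$ over $S\cap F$, which is $-\sum_{j\in B}v_j/|S\cap F|$ because $v$ sums to zero. By Cauchy--Schwarz and $|S\cap F|\ge n-21k\ge39k$,
\[
\|v-v'\|^2=\|v_B\|^2+\frac{\bigl(\sum_{j\in B}v_j\bigr)^2}{|S\cap F|}\le\frac{40}{39}\|v_B\|^2 .
\]
The same holds for $w$. Hence $(\|v_B\|^2+\|w_B\|^2)/2\ge\frac{39}{40}(0.47)^2>1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:filter}]
Let $S_t$ be the set after $t$ rounds. Put $Z_t=2^{|S_t\cap B|}$ if $\rho(S_t)>20\rho(F)$, and $Z_t=0$ otherwise. Since $\rho$ is monotone, $Z_{t+1}\le Z_t$ always holds. By Lemma~\ref{lem:hit}, given $S_t$ we have $Z_{t+1}\le Z_t/2$ with probability at least $1/10$. Therefore
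\[
\Pr[Z_{20k}\ne0]\le\E Z_{20k}\le2^k(1-1/20)^{20k}\le(2/e)^k. \qedhere
\]
\end{proof}

\subsection{A Corrected Trimmed Mean}\label{sec:trim}

Let $S$ be any set of $m=n-20k$ nodes, and let $u=m-2k=n-22k$. Write $d_i=\sum_{j\in S}A_{ij}$ for the degree of $i$ within $S$. For $U\subseteq S$, let $\bar d_U$ be the average of these numbers over $i\in U$. Sort $S$ by $d_i$, breaking ties arbitrarily, and let $T$ consist of all but the first $k$ and the last $k$ nodes. Our estimate is
\begin{equation}\label{eq:estimator}
\hat p=f(T),\qquad\text{where}\quad f(U):=\frac{u}{m(u-1)}\bigl(2\bar d_U-\bar d_S\bigr).
\end{equation}

\begin{theorem}\label{thm:trim}
For any graph and any set $B$ with $|B|\le k$,
\[
|\hat p-p|\le\max_{U\subseteq F,\ |U|=u}|p_U-p|+\frac{2k\min\{\rho(S),8k\}}{u(u-1)} .
\]
\end{theorem}

\begin{proof}
Let $U^-$ and $U^+$ be the first $u$ and the last $u$ nodes of $S\cap F$ in the sorted order. The $j$th node of $U^-$ has position at most $j+k$ in $S$, and the $j$th node of $T$ has position exactly $j+k$. Thus $\bar d_{U^-}\le\bar d_T$, and symmetrically $\bar d_T\le\bar d_{U^+}$. It follows that
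\[
f(U^-)\le\hat p\le f(U^+).
\]
Since $U^\pm\subseteq F$, it remains to bound $|p_U-f(U)|$ for $U\subseteq S$ of size $u$.

Let $x=\one_U-\frac um\one_S\in V_S$. Expanding the quadratic form gives
\begin{equation}\label{eq:identity}
x^\top Ax=u(u-1)p_U-\frac{2u^2}{m}\bar d_U+\frac{u^2}{m}\bar d_S=u(u-1)\bigl(p_U-f(U)\bigr).
\end{equation}
On $S$, the vector $x$ has $u$ entries equal to $2k/m$ and $2k$ entries equal to $-u/m$. Hence $\|x\|^2=2ku/m\le2k$ and $\sum_i|x_i|\le4k$. The first bound gives $|x^\top Ax|\le2k\rho(S)$. The second gives $|x^\top Ax|\le16k^2$, as the entries of $A$ are $0$ or $1$.
\end{proof}

\subsection{Combining the Two Stages}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\gamma\ge1/n$]
Run Algorithm~\ref{alg:filter} to obtain $S$, and output~\eqref{eq:estimator}. Suppose that the conclusions of Lemma~\ref{lem:reg} hold. If $k\ge7\log n$, then Theorem~\ref{thm:filter} gives $\rho(S)\le20\rho(F)$ except with probability $(2/e)^k\le n^{-2}$. If $k<7\log n$, then $8k<56\log n$. In both cases
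\[
\min\{\rho(S),8k\}=O(\sigma\sqrt n+\log n).
\]
Since $k\le\gamma n$ and $u\ge n/2$, Theorem~\ref{thm:trim} shows that with probability at least $1-6n^{-2}$,
\[
|\hat p-p|=O(\Delta)+O\Bigl(\frac{\gamma\sigma}{\sqrt n}+\frac{\gamma\log n}{n}\Bigr)=O(\Delta).
\]

Each of the $20k$ rounds uses $O(\log n)$ matrix--vector products, and~\eqref{eq:estimator} takes $O(n^2)$ operations. The total is $O(\gamma n^3\log n+n^2)$ arithmetic operations. The matrix $|S|^2R_S$ is integral and only the squared entries of $v$ and $w$ are needed, so rational numbers with $O(\log^2n)$ bits suffice.
\end{proof}

\appendix
\section{The Case Without Corruptions}\label{app:zero}

The detailed proof in~\cite{AJKSZ} assumes $\gamma\ge1/n$. We treat $\gamma<1/n$ here so as to cover the whole range of Theorem~\ref{thm:main}. In this case $B=\emptyset$, and we may assume $n\ge4$, since the claim is otherwise vacuous.

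Let $N=\binom n2$, $L=2\log n$, and $\nu=N\sigma^2$, and let $X$ be the number of edges. Output $X/N$, rounded to the nearer of $0$ and $1$ if $\min\{X,N-X\}\le5L$. This takes $O(n^2)$ time. By Fact~\ref{fact:bernstein}, we have $|X-Np|\le\sqrt{2\nu L}+L$ except with probability $2n^{-2}$. Assume this bound, and note that $\sqrt{\nu L}/N=O(\Delta)$.

If $\nu\ge L$, the error including rounding is at most $(\sqrt{2\nu L}+6L)/N\le8\sqrt{\nu L}/N$.

If $\nu<L$, assume by symmetry that $p\le1/2$. Then $Np\le2\nu$ and $X\le5L$. Provided that $X<N/2$, the output is $0$ and the error is $p\le2\sqrt{\nu L}/N$. For $n\ge11$ this proviso holds because $5L<N/2$. For $p\le n^{-2}$ it fails with probability at most $2n^{-2}$, by Markov's inequality. In the remaining case $n\le10$ and $1/100<p\le1/2$, so $\Delta$ is at least a positive universal constant and the claim is trivial. \qed

\end{document}
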